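\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\rev}{\mathtt{r}}
\newcommand{\Rev}{\mathrm{R}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Split-Sample Bound\\ with Applications to Learning Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Syrgkanis: if empirical reward maximization returns at most $\hat{\tau}_H(2m)$ distinct hypotheses on the halves of any sample of size $2m$, then its expected error on $m$ samples is at most $\sqrt{2\log(\hat{\tau}_H(2m))/m}$. The proof multiplies out one product and takes a logarithm. It needs no Rademacher complexity, maximal inequality, sub-Gaussian estimate or information theory. The same product, combined with Hoeffding's lemma, halves the bound once $m\geq 17\log\hat{\tau}_H(2m)$, and the resulting constant is optimal. The improvement carries over to the revenue guarantees for auctions.
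\end{abstract}

\section{Introduction}

We consider a seller who observes a sample $S$ of $m$ valuation profiles, drawn independently from an unknown distribution $D$, and must choose an auction from a class $H$. The natural choice is the auction $h_S$ that earns the most on $S$. Writing $\Rev_D(h)$ for the expected revenue of $h$ under $D$, we want to bound the \emph{expected generalization error}
\begin{equation}\label{eq:eps}
\epsilon=\sup_{h\in H}\Rev_D(h)-\E_S\left[\Rev_D(h_S)\right].
\end{equation}

Syrgkanis \cite{Syr17} bounded $\epsilon$, for any learning problem with bounded rewards, by counting the hypotheses that this rule can return on halves of a sample of size $2m$. We reprove his main theorem, in the same generality and with the same constants. Our only analytic tools are Jensen's inequality, Markov's inequality and
\begin{equation}\label{eq:log}
x-\frac{x^2}{2}\leq\log(1+x)\leq x\qquad\text{for }x\geq 0.
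\end{equation}

The idea is to compare the sample with a second sample through a product that is affine in each difference between paired points. Both expectations that we need can then be computed exactly. The second sample integrates out by independence, and every non-constant term of the product has mean zero by symmetry.

\paragraph{Related work.} The proof in \cite{Syr17} bounds $\epsilon$ by the Rademacher complexity of a data-dependent class and then applies Massart's lemma \cite{Mas00}. The theorem also follows from the conditional mutual information bound of Steinke and Zakynthinou \cite{SZ20}. These are the simplest arguments we know of, and we compare them with ours at the end of the paper. Counting the possible outputs of an algorithm on a double sample goes back to \cite{Gat01,CEHS02,HW02}; see \cite{FGK19} for general bounded losses.

Several ingredients of our proof are borrowed. Exchanging points with a second sample is due to Vapnik and Chervonenkis \cite{VC71}. That such exchanges preserve the set of possible outputs is the key observation of \cite{Syr17}, and the same invariance underlies exchangeable priors in PAC-Bayesian analysis \cite{Cat07}. Products of affine factors, bounded below by expanding the logarithm, are standard in concentration via betting. The closest works are those of Jang et al.\ \cite{JJKO23}, who use such products with a data-independent prior, and of Wang and Mao \cite[Appendix~E]{WM24}, who form them from randomly signed loss differences on a double sample to recover information-theoretic bounds up to constants. The step that we have not seen elsewhere is to integrate the second sample out of the product \emph{before} taking logarithms, which gives Lemma~\ref{lem:product}.

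\section{Generalization Error via a Product Bound}

We work in the general setting of \cite{Syr17}. Fix a hypothesis space $H$, a distribution $D$ on a data space $Z$, and a reward function $\rev:H\times Z\to[0,1]$. For a sample $S=\{z_1,\ldots,z_m\}$ of independent draws from $D$, let
\begin{equation}
\Rev_D(h)=\E_{z\sim D}\left[\rev(h,z)\right],\qquad
\Rev_S(h)=\frac1m\sum_{t=1}^m\rev(h,z_t).
\end{equation}
Empirical reward maximization (ERM) returns a maximizer $h_S$ of $\Rev_S$, selected by a fixed tie-breaking rule. Samples are multisets and logarithms are natural. As in \cite{Syr17}, we take for granted that $h_S$ exists and that the quantities we average are measurable.

\begin{defn}[Split-Sample Hypothesis Space and Growth Rate \cite{Syr17}]
For a sample $U$ of size $2m$, let
\begin{equation}
\hat{H}_U=\{h_T: T\subset U,\ |T|=m\},\qquad\text{and let}\qquad
\hat{\tau}_H(2m)=\sup_{U:|U|=2m}|\hat{H}_U|.
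\end{equation}
\end{defn}

A product of independent weights of mean one has mean one. Our lemma says that letting the weights depend on $h_S$ costs at most a factor of $\hat{\tau}_H(2m)$.

\begin{lemma}[Product Bound]\label{lem:product}
Let $w:H\times Z\to\mathbb{R}$ satisfy $\E_{z\sim D}[w(h,z)]=1$ and $|w(h,z)-w(h,z')|\leq1$ for all $h,z,z'$. Then
\begin{equation}
\E_S\left[\prod_{t=1}^m w(h_S,z_t)\right]\leq\hat{\tau}_H(2m).
\end{equation}
\end{lemma}
\begin{proof}
Let $S'=\{z_1',\ldots,z_m'\}$ be an independent copy of $S$, and let $d_t(h)=w(h,z_t)-w(h,z_t')$. Then
\begin{equation*}
\E\prod_{t=1}^m w(h_S,z_t)
=\E\prod_{t=1}^m\bigl(1+d_t(h_S)\bigr)
\leq\E\sum_{h\in\hat{H}_{S\cup S'}}\prod_{t=1}^m\bigl(1+d_t(h)\bigr)
=\E\,|\hat{H}_{S\cup S'}|\leq\hat{\tau}_H(2m).
\end{equation*}
The first step holds because, given $S$, the factors $1+d_t(h_S)$ are independent with means $w(h_S,z_t)$. The second holds because $h_S\in\hat{H}_{S\cup S'}$ and all factors are non-negative. For the third, multiply out the product. The constant term contributes $|\hat{H}_{S\cup S'}|$, and each non-empty $I\subseteq\{1,\ldots,m\}$ contributes $\sum_{h\in\hat{H}_{S\cup S'}}\prod_{t\in I}d_t(h)$. Exchanging $z_t$ and $z_t'$ for a single $t\in I$ leaves $S\cup S'$ unchanged, so it negates this bounded sum. The exchange preserves the distribution of the data, so the sum has mean zero.
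\end{proof}

The theorem of \cite{Syr17} follows by taking a logarithm.

\begin{theorem}[Main Theorem]\label{thm:main}
Every hypothesis space $H$ and every ERM rule satisfy
\begin{equation}\label{eq:main}
\E_S\left[\Rev_D(h_S)\right]\geq\sup_{h\in H}\Rev_D(h)-\sqrt{\frac{2\log(\hat{\tau}_H(2m))}{m}}.
\end{equation}
Also, for every $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}\label{eq:markov}
\Rev_D(h_S)\geq\sup_{h\in H}\Rev_D(h)-\frac1\delta\sqrt{\frac{2\log(\hat{\tau}_H(2m))}{m}}.
\end{equation}
\end{theorem}
\begin{proof}
Let $\epsilon\in[0,1]$ be the number defined in \eqref{eq:eps}, and take
\begin{equation}\label{eq:weight}
w(h,z)=\frac{1+\epsilon\,\rev(h,z)}{1+\epsilon\,\Rev_D(h)},\qquad\text{so that by \eqref{eq:log}}\qquad
\log w(h,z)\geq\epsilon\bigl(\rev(h,z)-\Rev_D(h)\bigr)-\frac{\epsilon^2}{2}.
\end{equation}
For each $h$, this weight has mean one and varies by at most $\epsilon\leq1$. By Lemma~\ref{lem:product} and Jensen's inequality,
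\begin{equation*}
\frac{\log\hat{\tau}_H(2m)}{m}
\geq\E_S\left[\frac1m\sum_{t=1}^m\log w(h_S,z_t)\right]
\geq\epsilon\,\E_S\left[\Rev_S(h_S)-\Rev_D(h_S)\right]-\frac{\epsilon^2}{2}
\geq\frac{\epsilon^2}{2}.
\end{equation*}
The last step uses $\E_S[\Rev_S(h_S)]\geq\E_S[\Rev_S(h)]=\Rev_D(h)$ for every $h\in H$. This proves \eqref{eq:main}. The variable $\sup_h\Rev_D(h)-\Rev_D(h_S)$ is non-negative with mean $\epsilon$, so Markov's inequality gives \eqref{eq:markov}.
\end{proof}

This completes the proof of the main theorem. The rest of the section gives two further consequences of Lemma~\ref{lem:product}. For these alone we use two results of Hoeffding \cite{Hoe63}: if $X$ takes values in $[0,1]$ and $\bar X$ is the average of $m$ independent copies of $X$, then for all $\lambda,u\geq0$,
\begin{equation}\label{eq:hoeffding}
\E\left[e^{\lambda X}\right]\leq e^{\lambda\E[X]+\lambda^2/8},\qquad
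\Pr\left[\bar X<\E[X]-u\right]\leq e^{-2mu^2}.
\end{equation}
We write $\tau=\hat{\tau}_H(2m)$ and $\Delta=\Rev_S(h_S)-\Rev_D(h_S)$. We saw above that $\E_S[\Delta]\geq\epsilon$.

\begin{theorem}[Optimal Constant]\label{thm:sharp}
If $m\geq17\log\hat{\tau}_H(2m)$, then
\begin{equation}
\E_S\left[\Rev_D(h_S)\right]\geq\sup_{h\in H}\Rev_D(h)-\sqrt{\frac{\log(\hat{\tau}_H(2m))}{2m}}.
\end{equation}
The statement becomes false if the last term is multiplied by any constant smaller than one.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} covers $\tau=1$. Otherwise let $\lambda=\sqrt{8\log(\tau)/m}$, so that $0<\lambda\leq\sqrt{8/17}<\log2$, and take $w(h,z)=e^{\lambda\rev(h,z)}/\E_{z'\sim D}[e^{\lambda\rev(h,z')}]$. The numerator lies in $[1,2]$ and the denominator is at least one, so Lemma~\ref{lem:product} applies. By \eqref{eq:hoeffding}, $\log w(h,z)\geq\lambda(\rev(h,z)-\Rev_D(h))-\lambda^2/8$. Jensen's inequality now gives $\log(\tau)/m\geq\lambda\epsilon-\lambda^2/8$, which rearranges to $\epsilon\leq\sqrt{\log(\tau)/(2m)}$.

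For optimality, fix $0<c<1/\sqrt2$ and $N\geq1$. Let $\gamma=c\sqrt{\log(N+1)/m}$, with $m$ large enough that $\gamma\leq1/2$ and $m\geq17\log(N+1)$. Let $D$ be uniform on $\{0,1\}^N$ and let $H=\{0,1,\ldots,N\}$, so that $\tau\leq N+1$. Hypothesis $0$ always earns $1/2+\gamma$, and hypothesis $j\geq1$ earns the $j$-th coordinate of $z$. ERM loses $\gamma$ whenever some coordinate has sample mean above $1/2+\gamma$. By the central limit theorem, as $m\to\infty$ the probability of this event tends to $1-\Phi(2c\sqrt{\log(N+1)})^N$, where $\Phi$ is the standard normal distribution function. As $N\to\infty$ this limit tends to one, because $1-\Phi(2c\sqrt{\log(N+1)})=N^{-2c^2+o(1)}$ and $2c^2<1$. Thus $\epsilon\geq(c-o(1))\sqrt{\log(N+1)/m}$, and $c$ can be arbitrarily close to $1/\sqrt2$.
\end{proof}

The lemma also improves the factor $1/\delta$ in \eqref{eq:markov}. It is noted in \cite{Syr17} that McDiarmid's inequality is not available for this purpose. A logarithmic dependence on $1/\delta$ is known by other means \cite[Theorem~1]{FGK19}, and here it takes a few lines. Replace $\epsilon$ in \eqref{eq:weight} by any $\lambda\in[0,1]$. Lemma~\ref{lem:product} gives $\E_S[e^{m\lambda\Delta}]\leq\tau e^{m\lambda^2/2}$, and so $\Pr[\Delta>\lambda]\leq\tau e^{-m\lambda^2/2}$ by Markov's inequality. This tail bound is trivially true for $\lambda>1$ as well. For any fixed $h$ we have $\Rev_D(h_S)\geq\Rev_S(h)-\Delta$. Hence, by \eqref{eq:hoeffding} and a union bound, with probability at least $1-\delta$,
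\begin{equation}
\Rev_D(h_S)\geq\Rev_D(h)-\sqrt{\frac{2\log(2\tau/\delta)}{m}}-\sqrt{\frac{\log(2/\delta)}{2m}}.
\end{equation}
These events shrink as $\Rev_D(h)$ increases, so the same guarantee holds with $\sup_{h\in H}\Rev_D(h)$ in place of $\Rev_D(h)$.

\section{Sample Complexity of Auctions via the Product Bound}

The applications in \cite{Syr17} use the main theorem only through a bound on $\hat{\tau}_H(2m)$. Theorem~\ref{thm:sharp} therefore halves the sampling error term in each of them, whenever its condition on $m$ holds. We give two examples. The counting argument is that of \cite{Syr17}, and we do not claim that the rates are the best possible for these particular classes.

\paragraph{One bidder, one item.} Let the value lie in $[0,1]$ and let $H$ be the class of posted prices. Rounding a price up to the nearest sampled value loses no sale on the sample, and a price above all sampled values earns nothing. So some sampled value is an optimal price, and we let ERM return the smallest such value. Then $\hat{\tau}_H(2m)\leq2m$, and for $m\geq17\log(2m)$,
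\begin{equation}
\E_S\left[\Rev_D(h_S)\right]\geq\sup_{h\in H}\Rev_D(h)-\sqrt{\frac{\log(2m)}{2m}}.
\end{equation}

\paragraph{Additive bidders, $k$ items, anonymous reserves.} Let item values lie in $[0,1/k]$, so that revenue lies in $[0,1]$. Let $H$ consist of separate second price auctions, with one reserve for each item. Rounding a reserve up to the nearest sampled top bid for its item loses no sale and lowers no payment on the sample, and a reserve above all these bids earns nothing. We let ERM return, for each item, the smallest sampled top bid that is an optimal reserve. Then $\hat{\tau}_H(2m)\leq(2m)^k$, and for $m\geq17k\log(2m)$,
\begin{equation}
\E_S\left[\Rev_D(h_S)\right]\geq\sup_{h\in H}\Rev_D(h)-\sqrt{\frac{k\log(2m)}{2m}}.
\end{equation}

\paragraph{Comparison with \cite{Syr17} and \cite{SZ20}.} All three proofs of Theorem~\ref{thm:main} use a second sample, its symmetry, and the optimality of $h_S$ on $S$. Beyond that, the proof in \cite{Syr17} passes to a supremum, inserts random signs, splits the supremum in two, and invokes Massart's lemma. That lemma in turn rests on a sub-Gaussian bound for sums of random signs. The route through \cite{SZ20} conditions on the double sample, selects the training half at random, and bounds the information between the selection and the output by $\log\hat{\tau}_H(2m)$. Turning this into an error bound takes a change of measure inequality and again a sub-Gaussian bound.

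Both arguments thus reduce the theorem to a second probabilistic problem, about random signs on fixed data, and solve it with a separate inequality. Our proof has no such stage: the corresponding expectation equals $\E|\hat{H}_{S\cup S'}|$ exactly, and what remains is Jensen's inequality and \eqref{eq:log}. The two earlier arguments give the constant $\sqrt2$, while Lemma~\ref{lem:product} retains enough to give the optimal constant $1/\sqrt2$ of Theorem~\ref{thm:sharp}.

\end{document}
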